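\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Spin Sum Rules for X-ray Dichroism in Noncentrosymmetric Crystals
with Arbitrary Core-Valence Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper studies the spin content of E1-E2 x-ray dichroism. Existing spin
sum rules subtract the intensities of two partner edges, and fail when the
core-valence Coulomb interaction mixes these edges. We show that the first
energy moment of the spectrum is free of this defect. For two domains related
by a spin rotation, the difference of first moments measures a one-electron,
space-odd spin multipole exactly, whatever the Coulomb interaction and even if
the edges overlap. We obtain explicit relations for natural circular,
nonreciprocal linear and magnetochiral dichroism, and bound the error caused
by valence spin-orbit coupling. We also prove that every other weighting of
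the spectrum fails at first order in the core-valence exchange.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Pure electric transitions}
Sum rules convert an x-ray absorption spectrum into ground-state expectation
values at the absorbing site. When spin-orbit coupling splits the inner shell
into $j_\pm=l_c\pm\frac12$, two integrals are in common use:
\begin{itemize}
\item[] the {\em sum} over both edges, which gives orbital moments and needs
only closure over the final states \cite{Tho92};
\item[] a weighted {\em difference} of the edges, which gives spin moments and
needs a core hole of definite $j$ at each edge \cite{Car93}.
\end{itemize}
The Coulomb interaction between core and valence electrons does not conserve
$j$. This $jj$ mixing causes large errors in the spin sum rule of magnetic
circular dichroism, notably for the light $3d$ elements \cite{Ter96,Pia09}.
The usual remedy is a calculated or fitted correction factor
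\cite{Ter96,Pia09,Goe05}.

\subsection{Interference}
At a site without inversion symmetry, electric dipole (E1) and quadrupole (E2)
amplitudes interfere. This produces x-ray natural circular dichroism (XNCD)
\cite{Gou98}, nonreciprocal linear dichroism (XNLD) \cite{Gou00} and
magnetochiral dichroism (XM$\chi$D) \cite{Gou02}. Carra, Jerez and Marri
\cite{CJM03}, extending Ref.~\cite{CaB00}, expressed the sum over both edges
through four orbital order parameters,
\begin{displaymath}
{\bm\Omega},\quad [{\bm L},{\bm\Omega}]^{(2)},\quad [{\bm L},{\bm n}]^{(2)},
\quad [[{\bm L},{\bm L}]^{(2)},{\bm\Omega}]^{(3)} .
\end{displaymath}
Here ${\bm L}$ is the orbital angular momentum, ${\bm n}={\bf r}/r$, and
${\bm\Omega}=({\bm n}\times{\bm L}-{\bm L}\times{\bm n})/2$ is the orbital
anapole.

The theory was later carried over to diffraction and to single edges, where
spin enters \cite{MaC04,Lov05,LoB10}. The most complete treatment known to us
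is that of Kusunose and Mizumaki \cite{KuM26}, who give the spinless and
spinful E1-E2 sum rules in closed form for any inner shell. These treatments
assign a definite $j$ to the core hole, and Ref.~\cite{KuM26} notes that the
error is large when exchange mixes $j_\pm$. The limitation is serious. In a
collinear magnet with quenched orbital motion the time-odd orbital operators
listed above have zero expectation value, and only spin terms remain.

Here we remove the assumption of definite $j$, by weighting the spectrum
linearly in energy instead of dividing it into edges. Our results are
\begin{itemize}
\item[] a spin sum rule for XNCD, XNLD and XM$\chi$D which holds to all orders
in the Coulomb interaction, Eq.~(\ref{main});
\item[] a bound on its error when valence spin-orbit coupling is present,
Eq.~(\ref{bound});
\item[] a proof that the linear weight is the only one that survives
core-valence exchange, and that no weight is exact for all Hamiltonians.
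\end{itemize}
Table~\ref{TableI} compares the three kinds of integral.

\begin{table*}
\caption{\label{TableI} Integral relations for the E1-E2 interference and the
interactions they tolerate.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Weight of $\sigma/(\hbar\omega)^2$ & Order parameters & Core-valence Coulomb &
Valence spin-orbit & Source\\ \hline
Constant & Orbital & Arbitrary & Arbitrary & Ref.~\cite{CJM03}\\
Step between the edges & Spin & No $jj$ mixing & Arbitrary &
Refs.~\cite{LoB10,KuM26}\\
Linear in energy & Spin & Arbitrary & Absent, or error bounded by
Eq.~(\ref{bound}) & This work\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The method has precedents. Henry, Schnatterly and Slichter \cite{HSS65} used
the first moment of optical circular dichroism to separate spin-orbit from
lattice effects in colour centres. Thole, van der Laan and Fabrizio
\cite{TLF94} related the moments of ordinary x-ray absorption spectra to
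ground-state properties. Spin rotations have been used to analyse magnetic
dichroism when only the core has spin-orbit coupling \cite{Hav10,Har24,Kun25}.
The recent first-moment rule for optical activity \cite{Zab26} concerns a
different quantity, a current correlation summed over all transitions.

\section{First moments of E1-E2 x-ray dichroism}
We state the sum rule, discuss its accuracy, and then apply it to the three
dichroisms. Derivations are given in the appendices.

\subsection{\label{ord} Space-odd spin order parameters}
The one-electron space consists of an inner shell with $l_c\ge1$ and a single
radial function, and of any finite set of real valence orbitals. The latter
may extend over many sites. The Hamiltonian is
\begin{equation}
H=V+\zeta W ,
\end{equation}
where $W$ is the sum of $w={\bm L}\cdot{\bm S}$ over the core electrons and
$\zeta$ is the core spin-orbit constant. The operator $V$ contains everything
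else: hopping, crystal and molecular fields, and the valence-valence and
core-valence Coulomb interactions. We assume that it conserves the number of
core electrons. The initial state $\rho=\sum_gp_g|g\rangle\langle g|$ is any
mixture of eigenstates with a filled core.

Let $d$ and $q$ be the core-to-valence blocks of ${\bm\epsilon}\cdot{\bf r}$
and $({\bm\epsilon}\cdot{\bf r})(\hat{\bf k}\cdot{\bf r})$, where
${\bm\epsilon}$ and $\hat{\bf k}$ are the photon polarisation and direction.
Let $D$ and $Q$ be their sums over electrons. With $E=\hbar\omega$ and
$C=2\pi^2\alpha/\hbar c$, the E1-E2 cross section $\sigma$ of
Ref.~\cite{CJM03} is given by
\begin{widetext}
\begin{equation}
I(E)\equiv\frac{\sigma(\omega)}{(\hbar\omega)^2}
=C\sum_{g,f}p_g\left[i\langle g|D^\dagger|f\rangle\langle f|Q|g\rangle
+{\rm c.c.}\right]\delta(E_f-E_g-E).
\label{spec}
\end{equation}
\end{widetext}
We write $M_n=\int(E-E_0)^nI(E)\,dE$, with $E_0$ an arbitrary origin. Unless
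otherwise stated, integrals cover both edges.

The rules of Ref.~\cite{CJM03} concern $M_0$. The next moment obeys the
identity (Appendix~\ref{appA})
\begin{equation}
M_1=C\zeta\langle X\rangle+C\langle Y\rangle ,
\label{identity}
\end{equation}
where
\begin{eqnarray}
X&=&i\left(q\,w\,d^\dagger-d\,w\,q^\dagger\right),\label{X}\\
Y&=&iD^\dagger\left([V,Q]-E_0Q\right)+{\rm h.c.}\label{Y}
\end{eqnarray}
The operator $X$ acts on one valence electron and is linear in its spin; a sum
over electrons is understood in $\langle X\rangle$. All Coulomb integrals
reside in $Y$.

Call two domains {\em spin-rotated} if a global spin rotation $U$ relates
them: $\rho_2=U\rho_1U^\dagger$ and $V_2=UV_1U^\dagger$. This is the situation
when the magnetic structure is turned rigidly, together with its molecular
fields, and valence spin-orbit coupling is absent. Let $\Delta$ denote the
difference between the two domains. Then $\Delta\langle Y\rangle=0$, and
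\begin{widetext}
\begin{equation}
\int_{j_-+j_+}\frac{\Delta\sigma(\omega)}{(\hbar\omega)^2}\,d(\hbar\omega)=0,
\qquad
\int_{j_-+j_+}\frac{\Delta\sigma(\omega)}{\hbar\omega}\,d(\hbar\omega)
=\frac{2\pi^2\alpha}{\hbar c}\,\zeta\,\Delta\langle X\rangle .
\label{main}
\end{equation}
\end{widetext}
This is our main result. It holds for any polarisation, any temperature and
any ratio of the Coulomb interaction to $\zeta$. The two edges need not be
distinguishable.

An important case is that of oppositely annealed domains. Suppose that $V$
consists of real spin-free terms and of collinear or coplanar molecular
fields, and that $\rho$ is a thermal state or a nondegenerate ground state.
Time reversal then acts as a spin rotation by $\pi$. For linear polarisation
it reverses both $\sigma$ and $\langle X\rangle$, so that in each domain
\begin{equation}
M_0=0,\qquad
\int\frac{\sigma(\omega)}{\hbar\omega}\,d(\hbar\omega)=C\zeta\langle X\rangle .
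\label{single}
\end{equation}
In practice $\sigma$ is half the difference between the two annealings, from
which the pure E1 and E2 terms cancel.

To identify $X$ we now specialise, as in Ref.~\cite{CJM03}, to one radial
function for each valence angular momentum. The E1 and E2 transitions reach
$l$ and $l'$, with radial integrals $R^{(1)}_{l_cl}$ and $R^{(2)}_{l_cl'}$,
whose product we call $R_{ll'}$. We split $X=X^{(1)}+X'$ according to the rank
of the orbital factor that multiplies the spin. For real ${\bm\epsilon}$ and
${\bm b}=\hat{\bf k}\times{\bm\epsilon}$, the part of rank one is
(Appendix~\ref{appB})
\begin{widetext}
\begin{equation}
X^{(1)}=\sum_{l=l_c\pm1\atop l'=l\pm1}R_{ll'}
\Big\{t_{ll'}\,\hat{\bf k}\cdot({\bm n}\times{\bm S})
+u_{ll'}\big[({\bm\epsilon}\cdot{\bm n})({\bm b}\cdot{\bm S})
+({\bm b}\cdot{\bm n})({\bm\epsilon}\cdot{\bm S})\big]\Big\}_{ll'} .
\label{X1}
\end{equation}
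\end{widetext}
The final subscript selects the matrix elements between $l$ and $l'$, in both
directions. The two operators are the {\em spin toroidal moment} and the
{\em spin magnetic quadrupole}. Their coefficients are listed in
Table~\ref{TableII}.

The remainder $X'$ has orbital rank 2 to 4 and is the analogue of the $T_z$
term of Ref.~\cite{Car93}. It is fixed by Eq.~(\ref{X}) and vanishes for $sp$
hybridisation. The operator $X$ is the one that the edge-resolved rules are
meant to measure, so the full multipole expansion of Ref.~\cite{KuM26} applies
to it unchanged. What is new is the integral that determines it.

\begin{table}
\caption{\label{TableII} Coefficients of the spin order parameters. The last
row occurs for $l_c\ge2$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$l$ & $l'$ & $20(2l+1)\,t_{ll'}$ & $20(2l+1)\,u_{ll'}$\\ \hline
$l_c+1$ & $l_c+2$ & $-3l_c(l_c+1)$ & $-l_c(l_c+1)$\\
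$l_c+1$ & $l_c$ & $l_c(l_c+3)$ & $-l_c(l_c+1)$\\
$l_c-1$ & $l_c$ & $(l_c+1)(2-l_c)$ & $l_c(l_c+1)$\\
$l_c-1$ & $l_c-2$ & $3l_c(l_c+1)$ & $l_c(l_c+1)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{\label{acc} Accuracy and uniqueness}
\subsubsection{Valence spin-orbit coupling}
Consider linear polarisation and write $V=V_0+V_s$. Here $V_0$ is real and
spin-free, and $V_s$ is the sum over valence electrons of an operator $v$
containing their spin-orbit coupling and molecular field. On the states with a
filled core and a fixed number of electrons, assume that
\begin{itemize}
\item[] the lowest level of $V_0$ is a single multiplet of spin $S$ (an
orbital singlet), with a gap $E_{\rm gap}$ above it;
\item[] $\|V_s\|\le\lambda<E_{\rm gap}$;
\item[] $\rho$ is a mixture of the lowest $2S+1$ eigenstates of $V$.
\end{itemize}
Define $\Gamma$ by $\|[V_0,Q]-E_0Q\|=\Gamma\|q\|_2$. The norm on the left is
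taken on the same states, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. For
$E_0$ at the centre of the spectrum, $\Gamma$ measures the multiplet and band
widths. Appendix~\ref{appC} shows that
\begin{equation}
\left|\frac{M_1}{C\zeta}-\langle X\rangle\right|
\le2\|d\|_2\|q\|_2\left[\frac{\|v\|}{\zeta}
+\frac{2\Gamma}{\zeta}\,\frac{\lambda}{E_{\rm gap}-\lambda}\right].
\label{bound}
\end{equation}
The Coulomb interaction thus enters the error only through its product with
the orbital admixture $\lambda/(E_{\rm gap}-\lambda)$. No expansion in
$\Gamma/\zeta$ is involved.

\subsubsection{Other weights}
The edge-resolved rule is the statement
\begin{equation}
\int f(E)\,I(E)\,dE=C\zeta\langle X\rangle
\label{weight}
\end{equation}
for a step function $f$, equal to $f_+=-\zeta l_c/2$ at the $j_+$ edge and to
$f_-=\zeta(l_c+1)/2$ at the $j_-$ edge. Whenever Eq.~(\ref{single}) holds, the
amount that must be added to the left side to correct for $jj$ mixing is
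exactly
\begin{equation}
\sum_\pm\int_{j_\pm}(E-E_0-f_\pm)\,I(E)\,dE .
\end{equation}
The correction can therefore be read from the measured line shapes.

Appendix~\ref{appD} solves a model of the $L_{2,3}$ edges in which empty $sp$
hybrids lie at an energy $E_v$ and the core feels an exchange field $h$. Take
$({\bm\epsilon},{\bm b},\hat{\bf k})$ as the $x,y,z$ axes, with the spins and
the field along $y$. Let ${\cal P}=\langle n_x\rangle$ be the polar moment and
${\cal T}=\langle n_xS_y\rangle$ the magnetoelectric moment. The first moment
returns ${\cal T}$ for every $h$, whereas the edge-resolved rule returns
\begin{equation}
{\cal T}_{\rm edge}={\cal T}-\frac29\,\frac h\zeta\,{\cal P}+O(h^2/\zeta^2).
\label{edge}
\end{equation}
It mistakes part of the polar moment for a magnetoelectric one. If the hybrids
are weakly spin polarised, even the sign can be wrong.

The same model settles the choice of weight. Let $f$ be continuously
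differentiable on each edge, with an arbitrary jump in between. It may depend
on $\zeta$, but not on $h$ or on the valence state.

{\em If Eq.~(\ref{weight}) holds up to $o(h)$ for all hybrids and for all
$E_v$ in an open interval, then $f(E)=E-E_0$ on the energies swept by the two
edges, with a single constant $E_0$.}

The linear weight in turn fails for hybrids that carry an orbital anapole
(Appendix~\ref{appD}). Hence no weight is exact for all Hamiltonians, and some
hypothesis on the orbital motion cannot be avoided.

\subsection{Application to the three dichroisms}
In each formula below, $X'$ stands for the corresponding combination of
polarisations. Sums over $l,l'$ run as in Eq.~(\ref{X1}), and
$\Lambda_l=l(l+1)$.

\subsubsection{XNCD}
For ${\bm\epsilon}^\pm=({\bm\epsilon}\pm i{\bm b})/\sqrt2$, Eq.~(\ref{main})
becomes
\begin{widetext}
\begin{equation}
\int\frac{\Delta(\sigma^+-\sigma^-)}{\hbar\omega}\,d(\hbar\omega)
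=C\zeta\,\Delta\Bigg[\sum_{ll'}\frac{4u_{ll'}R_{ll'}}{\Lambda_{l'}-\Lambda_l}
\big\langle3(\hat{\bf k}\cdot{\bm\Omega})(\hat{\bf k}\cdot{\bm S})
-{\bm\Omega}\cdot{\bm S}\big\rangle_{ll'}+\langle X'\rangle\Bigg].
\label{XNCD}
\end{equation}
\end{widetext}
The order parameter is even under time reversal and describes a local spin
current. In a planar spiral, a spin rotation by $\pi$ about an axis in the
plane reverses the handedness. Equation (\ref{XNCD}) therefore applies to the
two handednesses on a given lattice, and the purely structural XNCD drops out.

For collinear order along ${\bm m}$, under the conditions of
Eq.~(\ref{single}), a stronger statement holds (Appendix~\ref{appA}). The
moments $M_0$, $M_1$ and $M_2$ of XNCD are all independent of ${\bm m}$. The
difference between two spin axes must then change sign at least three times as
a function of energy, unless it vanishes. This provides a test of the
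hypotheses with no adjustable parameter.

\subsubsection{XNLD}
Let $\parallel$ and $\perp$ denote polarisation along ${\bm\epsilon}$ and
${\bm b}$. Equations (\ref{single}) and (\ref{X1}) give
\begin{widetext}
\begin{equation}
\int\frac{\sigma^\parallel-\sigma^\perp}{\hbar\omega}\,d(\hbar\omega)
=C\zeta\Bigg[\sum_{ll'}2u_{ll'}R_{ll'}
\big\langle({\bm\epsilon}\cdot{\bm n})({\bm b}\cdot{\bm S})
+({\bm b}\cdot{\bm n})({\bm\epsilon}\cdot{\bm S})\big\rangle_{ll'}
+\langle X'\rangle\Bigg].
\label{XNLD}
\end{equation}
\end{widetext}
The $L_{2,3}$ edges of Cr$_2$O$_3$ are a natural place to use this relation,
since Cr$^{3+}$ is an orbital singlet and $jj$ mixing is strong for chromium.
With the spins along the threefold axis ${\bf c}$, symmetry gives
$\langle n_iS_j\rangle\propto c_ic_j$. For $\hat{\bf k}\perp{\bf c}$ the first
term in Eq.~(\ref{XNLD}) varies as $\sin2\varphi$, where $\varphi$ is the
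angle between ${\bm\epsilon}$ and ${\bf c}$.

\subsubsection{XM$\chi$D}
For unpolarised x rays, $\sigma^++\sigma^-=\sigma^\parallel+\sigma^\perp$ and
the quadrupole term of Eq.~(\ref{X1}) cancels:
\begin{widetext}
\begin{equation}
\int\frac{\sigma^++\sigma^-}{\hbar\omega}\,d(\hbar\omega)
=C\zeta\Bigg[\sum_{ll'}2t_{ll'}R_{ll'}\,
\hat{\bf k}\cdot\langle{\bm n}\times{\bm S}\rangle_{ll'}
+\langle X'\rangle\Bigg].
\label{XMCHD}
\end{equation}
\end{widetext}
The spin toroidal moment takes the place held by the orbital anapole in the
rule of Ref.~\cite{CJM03}.

If a collinear structure can be turned by a field, $X'$ can be eliminated, in
the spirit of the angle averaging of St\"ohr and K\"onig \cite{StK95}. Use
linear polarisation, keep ${\bm m}={\bm b}$, and average over all orientations
of the triad $({\bm\epsilon},{\bm b},\hat{\bf k})$ relative to the crystal.
Then (Appendix~\ref{appB})
\begin{equation}
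3\,\overline{{\bm\epsilon}\,M_1}
=C\zeta\sum_{ll'}(t_{ll'}+u_{ll'})R_{ll'}
\langle{\bm n}\,({\bm m}\cdot{\bm S})\rangle_{ll'} .
\label{average}
\end{equation}
The right side does not depend on ${\bm m}$. When one pair $(l,l')$ dominates,
it determines the whole tensor
$\langle n_iS_j\rangle=m_j\langle n_i\,{\bm m}\cdot{\bm S}\rangle$. This
includes the monopole $\langle{\bm n}\cdot{\bm S}\rangle$, which no single
E1-E2 spectrum contains.

\section{Discussion and outlook}
Lowering the power of $\hbar\omega$ by one in the integral of
Ref.~\cite{CJM03} turns a probe of orbital order parameters into a probe of
spin order parameters. For spin-rotated domains the resulting relation has no
$jj$-mixing error. Besides the radial integrals, its only input is the atomic
constant $\zeta$. Lifetime broadening does not alter $M_0$ or $M_1$, because a
Lorentzian of any width keeps its area and centre when integrated between
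symmetric limits tending to infinity.

The rule has three limitations. It does not apply to $s$ shells, where $w=0$,
and hence not to the $K$-edge data of Refs.~\cite{Gou00,Gou02}. For ions with
unquenched orbital moments and well separated edges, the edge-resolved rule
remains preferable. Finally, the linear weight emphasises the wings, so the
measured range must cover all final states of the valence space under
consideration.

The proof of Eq.~(\ref{main}) uses only the spin independence of the two
transition operators. It therefore extends to any pair of electric multipoles.
For pure E1 transitions at the $L_{2,3}$ edges it amounts to replacing
$\int_{L_3}-2\int_{L_2}$ in the rule of Ref.~\cite{Car93} by
$-(2/\zeta)\int(E-E_0)$, which is a special case of moment analysis in the
sense of Refs.~\cite{HSS65,TLF94}. The incoming and outgoing photons may also
differ, so the same argument applies to the $1/(E-E_0)^2$ wings of a resonant
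diffraction amplitude.

\appendix
\section{\label{appA} Moments and spin rotations}
Closure and the relation $(H-E_g)Q|g\rangle=[H,Q]|g\rangle$ give
\begin{eqnarray}
M_0&=&C\langle iD^\dagger Q+{\rm h.c.}\rangle,\nonumber\\
M_1&=&C\langle iD^\dagger([H,Q]-E_0Q)+{\rm h.c.}\rangle .
\label{closure}
\end{eqnarray}
Let a hat denote second quantisation, and let $\beta$ be any core-to-valence
matrix. On states with a filled core,
\begin{eqnarray}
D^\dagger\hat\beta&=&\sum_{vv'}(\beta d^\dagger)_{v'v}\,a_va^\dagger_{v'}
\nonumber\\
&=&{\rm tr}(\beta d^\dagger)-\widehat{\beta d^\dagger},
\label{contract}
\end{eqnarray}
where $v,v'$ label valence spin orbitals. Now $[W,Q]=-\widehat{qw}$, and
${\rm tr}(qwd^\dagger)=0$ by the trace over spin. Hence
$D^\dagger[W,Q]=\widehat{qwd^\dagger}$ on these states. Inserting this in
Eq.~(\ref{closure}) proves Eq.~(\ref{identity}).

The operator $W$ annihilates a filled core. If $\rho_1$ is stationary for
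$V_1+\zeta W$, then $\rho_2$ is therefore stationary for $V_2+\zeta W$. Since
$U$ commutes with $D$ and $Q$, we have $Y_2=UY_1U^\dagger$ and
${\rm tr}\,\rho_2Y_2={\rm tr}\,\rho_1Y_1$. In the same way $\Delta M_0=0$.
This proves Eq.~(\ref{main}).

For Eq.~(\ref{single}), choose spin axes such that the molecular fields lie in
the plane of $S_x$ and $S_z$. Then $V$ and $\rho$ commute with complex
conjugation $K$, in the basis of real orbitals and eigenstates of $S_z$. Time
reversal is $K$ times a spin rotation by $\pi$, so it acts on $V$ and $\rho$
as that rotation. By Eq.~(\ref{spec}), it sends $I({\bm\epsilon},\hat{\bf k})$
to $-I({\bm\epsilon}^*,\hat{\bf k})$. For real ${\bm\epsilon}$ the operator
$X$ is a sum of real orbital operators multiplied by spin components, and is
also time-odd. Equation (\ref{single}) follows from Eq.~(\ref{main}).

For the higher moments, undo the rotation $U$ in
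\begin{displaymath}
M_n=C\sum_gp_g\langle g|iD^\dagger(H-E_g-E_0)^nQ|g\rangle+{\rm c.c.}
\end{displaymath}
The only dependence on the domain is then in $\tilde W=U^\dagger WU$, which is
linear in the $3\times3$ rotation matrix. On states with one core hole,
$\tilde W^2=\Lambda_{l_c}/4+\tilde W/2$. Thus $M_0$, $M_1$ and $M_2$ are affine
functions of that matrix. For collinear order, averaging over rotations about
the spin axis makes them affine in ${\bm m}$. XNCD is time-even, hence even in
${\bm m}$, so its first three moments are constant. A nonzero spectrum
orthogonal to all quadratic polynomials has at least three sign changes.

\section{\label{appB} Angular algebra}
In this appendix $c$ stands for $l_c$, $P_l$ projects on angular momentum $l$,
and $N_{ij}=n_in_j-\delta_{ij}/3$. Repeated Cartesian indices are summed. We
have $X=\sum R_{ll'}\,i(Z-Z^\dagger)$ with
\begin{equation}
Z=P_{l'}\,\epsilon_i\hat k_jN_{ij}\,P_c\,({\bm L}\cdot{\bm S})
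({\bm\epsilon}^*\cdot{\bm n})\,P_l .
\end{equation}
The orbital operators of rank one from $l$ to $l'=l\pm1$ are spanned by
$P_{l'}n_jP_l$, and
${\rm tr}(P_ln_iP_{l'}n_j)=l_>\delta_{ij}/3$ with $l_>=\max(l,l')$. Pairs with
$|l-l'|=3$ contribute only to $X'$.

The product $2\otimes1\otimes1\otimes1$ contains two scalars. The rank-one
part of $Z$ therefore has the form
\begin{equation}
Z^{(1)}=-iP_{l'}\left[A\,\Phi({\bm n},{\bm S})
+B\,\Phi({\bm S},{\bm n})\right]P_l ,
\label{Z1}
\end{equation}
where
\begin{eqnarray*}
\Phi({\bm n},{\bm S})&=&({\bm\epsilon}\cdot{\bm n})\,
{\bm S}\cdot(\hat{\bf k}\times{\bm\epsilon}^*)\\
&&+(\hat{\bf k}\cdot{\bm n})\,
{\bm S}\cdot({\bm\epsilon}\times{\bm\epsilon}^*).
\end{eqnarray*}
Setting ${\bm\epsilon}=\hat{\bf x}$ and $\hat{\bf k}=\hat{\bf z}$ gives
$A=3i\tau_{yx}/l_>$ and $B=3i\tau_{xy}/l_>$, where
\begin{equation}
\tau_{\mu j}={\rm tr}(N_{xz}L_\mu G_{xj}),\quad
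G_{ij}=P_cn_iP_ln_jP_{l'} .
\end{equation}

By the Wigner-Eckart theorem,
\begin{equation}
G_{ij}=g_2P_cN_{ij}P_{l'}
+\delta_{l'c}\left(g_0\delta_{ij}+ig_1\varepsilon_{ijk}L_k\right)P_c .
\end{equation}
For $l'=c\pm2$ there is only one intermediate $l$, so $g_2=1$. For $l'=c$ and
$l=c\pm1$, three contractions fix the constants. The trace gives $g_0$.
Contraction with $\varepsilon_{kij}L_k$ gives $g_1$, since
${\bm L}\times{\bm n}=i{\bm n}+\frac i2[{\bm L}^2,{\bm n}]$. The identity
$L_iG_{ij}L_j=0$, which follows from ${\bm L}\cdot{\bm n}=0$, gives $g_2$. The
results are
\begin{equation}
g_0=\frac{l_>}{3(2c+1)},\quad g_1=\frac{\mp1}{2(2c+1)},\quad
g_2=3(g_0+g_1).
\end{equation}

We need three traces. For traceless symmetric matrices $a,a'$, put
$N_a=a_{ij}n_in_j$. Then
\begin{eqnarray}
{\rm tr}(P_cN_aP_{l'}N_{a'})&=&\nu\,{\rm tr}(aa'),\nonumber\\
{\rm tr}(P_cL_\mu N_aP_{l'}N_{a'})&=&2i\eta\nu\,
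\varepsilon_{\mu ij}(aa')_{ij},\label{traces}\\
{\rm tr}(P_cN_{xz}L_xL_z)&=&\kappa .\nonumber
\end{eqnarray}
In each case rotational invariance leaves a single constant. Summing the first
trace over an orthonormal basis of matrices gives
\begin{displaymath}
\nu=\frac2{15}(2c+1)(2l'+1)
\begin{pmatrix}c&2&l'\\0&0&0\end{pmatrix}^2 .
\end{displaymath}
With the standard $3j$ symbols \cite{VMK88}, the values of $\nu$ for
$l'=c+2$, $c$ and $c-2$ are
\begin{displaymath}
\frac{(c+1)(c+2)}{5(2c+3)},\quad
\frac{2\Lambda_c(2c+1)}{15(2c-1)(2c+3)},\quad
\frac{c(c-1)}{5(2c-1)} .
\end{displaymath}
In the second trace, replace $N_a$ by $[L_\mu,N_a]$ and sum over $\mu$. Using
$[L_\mu,[L_\mu,N_a]]=6N_a$ and
\begin{displaymath}
P_cL_\mu[L_\mu,N_a]P_{l'}=\tfrac12(\Lambda_c-\Lambda_{l'}+6)P_cN_aP_{l'},
\end{displaymath}
we find $\eta=(\Lambda_c-\Lambda_{l'}+6)/12$. For the third, the relation
$L_iN_{ij}L_j=-{\bm L}^2/3$ gives $10\kappa=-\Lambda_c(2c+1)/3$.

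It follows that $\tau_{yx}=-i\eta\nu g_2$ and
$\tau_{xy}=i(\eta\nu g_2/2+\delta_{l'c}g_1\kappa)$. Therefore
\begin{equation}
A=\frac{3\eta\nu g_2}{l_>},\qquad
B=-\frac A2-\delta_{l'c}\,\frac{3g_1\kappa}{l_>} .
\end{equation}
For real ${\bm\epsilon}$, Eq.~(\ref{Z1}) yields Eq.~(\ref{X1}) with
$t=(A-B)/2$ and $u=(A+B)/2$. These are the entries of Table~\ref{TableII}.

For circular polarisation and $\hat{\bf k}=\hat{\bf z}$,
\begin{displaymath}
\Phi^+-\Phi^-=i\left({\bm n}\cdot{\bm S}-3n_zS_z\right),
\end{displaymath}
which is symmetric in ${\bm n}$ and ${\bm S}$. The identity
${\bm\Omega}=\frac i2[{\bm n},{\bm L}^2]$ gives
\begin{displaymath}
i(P_{l'}{\bm n}P_l-P_l{\bm n}P_{l'})
=\frac{2\,{\bm\Omega}_{ll'}}{\Lambda_l-\Lambda_{l'}},
\end{displaymath}
and Eq.~(\ref{XNCD}) follows.

Finally, write $X=X_\mu S_\mu$ with $X_\mu$ spin-free. For collinear order,
$\langle X\rangle=m_\mu\langle X_\mu\,{\bm m}\cdot{\bm S}\rangle$, and the
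expectation value on the right is unchanged by spin rotations. Under rotations
of the triad, the part of $b_\mu X_\mu$ of orbital rank $r$ transforms
according to the representation $r$. Its average against ${\bm\epsilon}$
vanishes unless $r=1$. By Eq.~(\ref{X1}) the surviving part is
$\sum R_{ll'}(t_{ll'}+u_{ll'})({\bm\epsilon}\cdot{\bm n})_{ll'}$, and
$\overline{\epsilon_i\epsilon_j}=\delta_{ij}/3$ gives Eq.~(\ref{average}).

\section{\label{appC} The error bound}
All norms refer to states with a filled core. Equation (\ref{contract}), with
$d$ replaced by $\beta$, shows that $\|\hat\beta\|\le\|\beta\|_2$. Split
$Y=Y_0+Y_s$, where $Y_0$ is Eq.~(\ref{Y}) with $V_0$ in place of $V$. Since
$[V_s,Q]=\widehat{vq}$,
\begin{equation}
\|Y_s\|\le2\|v\|\,\|d\|_2\|q\|_2,\quad
\|Y_0\|\le2\Gamma\|d\|_2\|q\|_2 .
\label{norms}
\end{equation}

Let $\Pi$ project on the lowest multiplet of $V_0$, of energy $e_0$. The
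operator $Y_0$ is a spin scalar, so $\Pi Y_0\Pi=y\Pi$ with $y$ real. For real
${\bm\epsilon}$ we have $KY_0K=-Y_0$ and $K\Pi K=\Pi$. Hence $y=0$.

Let $\psi$ be one of the lowest $2S+1$ eigenvectors of $V$. Its energy obeys
$e\le e_0+\lambda$ by the min-max principle. From
$(V_0-e)(1-\Pi)\psi=-(1-\Pi)V_s\psi$ we obtain
\begin{displaymath}
s\equiv\|(1-\Pi)\psi\|\le\frac\lambda{E_{\rm gap}-\lambda}.
\end{displaymath}
Choose a unit vector $\psi_0$ in the multiplet such that $\Pi\psi$ is a
multiple of $\psi_0$. The projectors on $\psi$ and $\psi_0$ differ by $2s$ in
trace norm, and $\langle\psi_0|Y_0|\psi_0\rangle=0$. Therefore
$|\langle\psi|Y_0|\psi\rangle|\le2s\|Y_0\|$. Averaging over $\rho$ and using
Eqs.~(\ref{identity}) and (\ref{norms}) proves Eq.~(\ref{bound}).

\section{\label{appD} A solvable model}
Take $l_c=1$ and independent electrons. The core Hamiltonian is
$\zeta{\bm L}\cdot{\bm S}+hS_y$, with eigenstates $|r\rangle$ and energies
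$e_r$. The valence space consists of one $s$ and three $p$ orbitals. For each
spin $S_y=\pm\frac12$, the only empty orbital is
$\cos\theta_\pm|s\rangle+\sin\theta_\pm|p_x\rangle$, at energy $E_v$. With
$\xi_\pm=\sin\theta_\pm\cos\theta_\pm$,
\begin{displaymath}
{\cal P}=-\frac2{\sqrt3}(\xi_++\xi_-),\qquad
{\cal T}=-\frac1{\sqrt3}(\xi_+-\xi_-).
\end{displaymath}
The matrix elements are $\langle s|n_x|p_x\rangle=1/\sqrt3$ and
$\langle p_x|n_xn_z|p_z\rangle=1/5$. In the core shell,
$i|p_x\rangle\langle p_z|+{\rm h.c.}=L_y$. Equation (\ref{spec}) then gives,
for any weight $f$,
\begin{equation}
\int\!fI\,dE=\frac{CR_{01}}5\left[\frac{\cal P}4(F_++F_-)
+\frac{\cal T}2(F_+-F_-)\right],
\label{model}
\end{equation}
where
\begin{displaymath}
F_\pm=-\sum_rf(E_v-e_r)\,\langle r|L_y(\tfrac12\pm S_y)|r\rangle .
\end{displaymath}
Table~\ref{TableII} gives $\langle X\rangle=R_{01}{\cal T}/5$. As ${\cal P}$
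and ${\cal T}$ are independent, Eq.~(\ref{weight}) holds for all hybrids if
and only if $F_\pm=\pm\zeta$. A rotation by $\pi$ about $x$ shows that
$F_-(h)=-F_+(-h)$.

Quantise along $y$. The state $|1,\uparrow\rangle$ has energy $(\zeta+h)/2$.
The states $|{-1},\uparrow\rangle$ and $|0,\downarrow\rangle$ have diagonal
energies $(h-\zeta)/2$ and $-h/2$, and are coupled by $\zeta/\sqrt2$. Their
eigenvalues are $-\zeta/4\pm\varrho/2$, and the upper eigenstate contains
$|{-1},\uparrow\rangle$ with probability $p$, where
\begin{displaymath}
\varrho=\sqrt{(\zeta/2-h)^2+2\zeta^2},\qquad
p=\frac12\left(1-\frac{\zeta/2-h}\varrho\right).
\end{displaymath}
Therefore
\begin{eqnarray}
F_+&=&-f\Big(E_v-\frac{\zeta+h}2\Big)
+p\,f\Big(E_v+\frac\zeta4-\frac\varrho2\Big)\nonumber\\
&&+(1-p)\,f\Big(E_v+\frac\zeta4+\frac\varrho2\Big).
\label{Fplus}
\end{eqnarray}
For $f=E-E_0$ this equals $\zeta$ for every $h$, which confirms
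Eq.~(\ref{single}). For the step weight it equals
$\frac32\zeta(1-p)=\zeta-\frac49h+O(h^2/\zeta)$, and Eq.~(\ref{model}) gives
Eq.~(\ref{edge}).

To prove uniqueness, write $f(E)=E+\phi(E)$. The right side of
Eq.~(\ref{Fplus}), with $\phi$ in place of $f$, must be $o(h)$. At $h=0$ we
have $p=1/3$ and $\varrho=3\zeta/2$, so
\begin{displaymath}
\phi(E_v-\zeta/2)=\phi(E_v+\zeta)\equiv\chi(E_v).
\end{displaymath}
The terms containing $dp/dh$ then cancel from the derivative at $h=0$. Since
$d\varrho/dh=-1/3$, what remains is
\begin{displaymath}
\left(\frac12+\frac1{18}-\frac19\right)\chi'(E_v)=\frac49\,\chi'(E_v)=0 .
\end{displaymath}
Thus $\phi$ equals the same constant on both edges, as claimed.

Lastly, set $h=0$ and take the empty orbital to be
$\cos\theta|s\rangle+i\sin\theta|p_z\rangle$ for both spins. This state has an
orbital anapole and $\langle X\rangle=0$. Equation (\ref{spec}) gives
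\begin{displaymath}
M_1=\frac{2CR_{01}}{5\sqrt3}\,(E_v-E_0)\sin2\theta ,
\end{displaymath}
which cannot vanish for all $E_v$ in an interval. The only weight that passes
the first test fails this one, so no weight satisfies Eq.~(\ref{weight}) for
all Hamiltonians.

\end{document}
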